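\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Rigidity below twice the mass of the soliton]{Rigidity for nonvanishing solutions to the focusing quintic NLS with mass below twice the mass of the soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the focusing, mass-critical nonlinear Schr\"odinger equation on the line, at every mass below twice the mass of the soliton. We show that in this range the zeros of the solution are the only possible obstruction to rigidity. A blowup solution converges to the ground state along a set of rescaled times of density one if and only if its zeros leave the concentration region in the same sense. A solution which remains localized and bounded in $H^1$ is either a soliton or vanishes at a positive rate. The proof rests on a sum of squares identity in the mass coordinate, and uses neither closeness to the soliton nor spectral information.
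\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the focusing, mass-critical nonlinear Schr\"odinger equation in one dimension,
\begin{equation}\label{nls}
iu_t+u_{xx}+|u|^4u=0,\qquad u(0,x)=u_0(x)\in H^1(\R).
\end{equation}
By a solution we always mean one which is continuous in time with values in $H^1$. See \cite{Caz} for the local theory. The flow conserves the momentum $\im\int\bar uu_x\,dx$, the mass and the energy,
\[
M(u)=\int|u|^2dx,\qquad E(u)=\frac12\int|u_x|^2dx-\frac16\int|u|^6dx,
\]
and the scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ preserves both \eqref{nls} and the mass. The ground state is $Q(x)=(3\operatorname{sech}^2 2x)^{1/4}$, with $M(Q)=\frac{\sqrt3\pi}{2}$. The solitons are the solutions with values in
\[
\mathcal Q=\{e^{i\gamma}e^{i\xi x}\mu^{1/2}Q(\mu(x-x_0)):\ \gamma,\xi,x_0\in\R,\ \mu>0\}.
\]
The sharp Gagliardo--Nirenberg inequality \cite{W} states that
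\begin{equation}\label{GN}
E(f)\ge\frac12\Big(1-\frac{M(f)^2}{M(Q)^2}\Big)\|f_x\|_{L^2}^2 .
\end{equation}

Solutions with $M(u)<M(Q)$ scatter \cite{D15}. At the threshold there is a complete classification. It is due to Dodson \cite{D1}, following the work of Merle \cite{Me} on finite time blowup, and it was extended to dimensions $2\le d\le15$ in \cite{D2}.

\begin{theorem}[\cite{D1}]\label{tD}
Suppose $M(u)=M(Q)$ and $\|u\|_{L^6([0,T)\times\R)}=\infty$, where $[0,T)$ is the maximal forward lifespan of $u$. If $T=\infty$ then $u$ is a soliton. If $T<\infty$ then $u$ is a pseudoconformal transform of a soliton.
\end{theorem}

Slightly above the threshold, Merle and Rapha\"el proved that $Q$ is the only blowup profile.

\begin{theorem}[\cite{MR04}]\label{tMR}
There is a small $\alpha>0$ with the following property. If $M(u)<M(Q)+\alpha$ and $u$ blows up at a finite time $T$, then for suitable parameters $e^{i\gamma(t)}\lambda(t)^{1/2}u(t,\lambda(t)y+x(t))\to Q$ in $\dot H^1$ as $t\nearrow T$.
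\end{theorem}

The last section of \cite{D2} gives a Liouville theorem, again for mass slightly above $M(Q)$: a global solution which is bounded in $H^1$ and uniformly localized is a soliton. Its model is the theorem of Martel and Merle \cite{MM} for the generalized KdV equation. See also \cite{Fan}.

These results rely on the smallness of $M(u)-M(Q)$, which places $u$ near $\mathcal Q$ and allows the use of the linearized operator. For larger mass it is known that self-similar blowup cannot occur \cite{KK}, and the decomposition of the mass at the blowup time has been established \cite{MD}. Some classes of breathers are excluded in \cite{AC}. None of these results identifies the profile. To our knowledge, neither Theorem \ref{tMR} nor the Liouville theorem has had a counterpart outside the perturbative range.

We prove that, up to twice the mass of the soliton, the profile is $Q$ unless the solution keeps vanishing near the point of concentration. The density of a set $\mathcal S\subset[0,\infty)$ is $\lim_{S\to\infty}|\mathcal S\cap[0,S]|/S$, and its upper density is the corresponding upper limit. A median of $u(t)$ is a point with half of the mass on each side.

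\begin{theorem}\label{tblow}
Let $u$ solve \eqref{nls} on $[0,T)$, $T\le\infty$, with $M(u)<2M(Q)$ and $\|u_x(t)\|_{L^2}\to\infty$ as $t\nearrow T$. Let $x_0(t)$ be a median of $u(t)$, and set
\[
\lambda(t)=\frac{\|Q_x\|_{L^2}}{\|u_x(t)\|_{L^2}},\qquad s(t)=\int_0^t\lambda(\tau)^{-2}d\tau .
\]
Then $s(t)\to\infty$, and the following are equivalent.
\begin{enumerate}
\item For every $R$, the set of $\sigma\ge0$ such that $u$ has a zero $(t,x)$ with $\sigma\le s(t)\le\sigma+1$ and $|x-x_0(t)|\le R\lambda(t)$ has density zero.
\item There are $\gamma(t)$ and $x_1(t)$ such that, as $s(t)\to\infty$ in a set of density one,
\[
e^{i\gamma(t)}\lambda(t)^{1/2}u(t,\lambda(t)y+x_1(t))\to Q\qquad\text{in }\dot H^1\cap L^\infty .
\]
\end{enumerate}
In particular, $(2)$ holds if $u$ has no zeros.
\end{theorem}

The Liouville theorem extends in the same way.

\begin{theorem}\label{tliou}
Let $u$ solve \eqref{nls} on $[0,\infty)$, with $0<M(u)<2M(Q)$ and $\sup_t\|u(t)\|_{H^1}<\infty$. Suppose that for some function $x_0(t)$,
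\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_{t\ge0}\int_{|x-x_0(t)|>R}|u(t,x)|^2dx=0 .
\end{equation}
If $u$ has no zeros, then $u$ is a soliton. More precisely, if $u$ is not a soliton, then for some $R$ the set of $\sigma$ such that $u$ has a zero $(t,x)$ with $\sigma\le t\le\sigma+1$ and $|x-x_0(t)|\le R$ has positive upper density.
\end{theorem}

Theorem \ref{tliou} can be read as a time dependent version of the uniqueness of the positive solution to $Q_{xx}+Q^5=Q$. It assumes no symmetry, periodicity in time, rate of decay or sign of the energy, and no quantitative lower bound on $|u|$.

\begin{remark}
We do not prove that zeros are absent, so the unconditional Liouville theorem below $2M(Q)$ remains open. Our results reduce it to that question. The convergence in Theorem \ref{tblow} holds along a set of density one, not at all times, and the proof is one dimensional. For comparison, the Satsuma--Yajima breather \cite{SY} of the cubic equation vanishes in every period.
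\end{remark}

The proof takes the mass $m$ to the left of a point as the space variable. With a suitable normalization $m$ ranges over $(0,2L)$, where $L=\frac\pi2M(u)/M(Q)$. If $\rho$ is the density and $p$ is the momentum to the left of the point, then the energy is a multiple of
\begin{equation}\label{quad}
\int_0^{2L}(\rho_m^2+p_m^2-\rho^2)\,dm,
\end{equation}
and the soliton at rest is $\rho=k\sin m$, $p=0$. We use two families of scale invariant virial identities whose right hand sides are also quadratic in $(\rho,p)$. One holds for all solutions. The other says that, when there are no zeros, the phase turns at the same mean rate at every $m$. After averaging in time, a combination of the two with an explicit singular weight shows that a sum of squares equals $k^2\sin L\cos L$. This number is not positive when $M(Q)\le M(u)<2M(Q)$.

Mass coordinates are classical for capillary fluids; see \cite{BMR}, and \cite{CDS} for the relation with \eqref{nls}. The same change of variables underlies the approach of Benguria and Loss \cite{BL} to inequalities such as \eqref{GN}. The identity \eqref{idP} below is a weighted form of the interaction Morawetz identity of Planchon and Vega \cite{PV}. The new ingredients are Propositions \ref{pphase} and \ref{psos}.

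Section 2 reduces Theorem \ref{tblow} to a statement about moving frames, Theorem \ref{tframe}, which is proved in Sections 3--7. Theorem \ref{tliou} is deduced from it in Section 8.

\section{Reduction of a blowup solution}
A \emph{frame} for a solution $u$ consists of locally Lipschitz functions $t(s)$, $\lambda(s)>0$, $x(s)$ of $s\ge0$, with $t(s)$ in the lifespan of $u$, such that for some constant $K$,
\begin{equation}\label{frame}
t_s=\lambda^2,\qquad|\lambda_s|\le K\lambda,\qquad\lambda(s)\|u_x(t(s))\|_{L^2}\le K,
\end{equation}
and $|x_s|\le K\lambda$. The function
\[
v(s,y)=\lambda(s)^{1/2}u(t(s),\lambda(s)y+x(s))
\]
is bounded in $H^1$ and solves
\begin{equation}\label{veq}
iv_s+v_{yy}+|v|^4v=i\frac{\lambda_s}\lambda\Big(\frac v2+yv_y\Big)+i\frac{x_s}\lambda v_y .
\end{equation}
Thus $v_s$ is bounded in $H^{-1}(-R,R)$ for each $R$. By interpolation, $v$ is uniformly continuous on $[0,\infty)\times[-R,R]$. Let
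\[
\mathcal Z_R=\{s\ge0:\ v\text{ has a zero in }[s,s+1]\times[-R,R]\}.
\]
The next theorem restricts only the mass seen in the frame. The total mass is arbitrary.

\begin{theorem}\label{tframe}
Let $u$ be a solution with a frame, and let $M_0<2M(Q)$. Suppose that for every $R$ the set $\mathcal Z_R$ has density zero and
\[
\limsup_{s\to\infty}\int_{-R}^R|v(s,y)|^2dy\le M_0 .
\]
Then there is a set $\mathcal G$ of density one such that every weak $H^1$ limit of $v(s_l)$, with $s_l\in\mathcal G$ and $s_l\to\infty$, belongs to $\mathcal Q\cup\{0\}$.
\end{theorem}

To apply this theorem we need to choose the center.

\begin{lemma}\label{lcenter}
Suppose $t(s)$ and $\lambda(s)$ satisfy \eqref{frame}. Suppose there are $R_0,\delta>0$ such that, for every $s$, some interval of length $R_0\lambda(s)$ carries at least $\frac12M(u)+\delta$ of the mass of $u(t(s))$. Then there is a function $x(s)$ which completes a frame, and every median of $u(t(s))$ is within $O(\lambda(s))$ of $x(s)$.
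\end{lemma}

\begin{proof}
An interval carrying more than half of the mass contains every median. For an integer $l\ge0$, let $x_l$ be a median of $u(t(l))$. Let $0\le\chi\le1$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. For $l\le s\le l+1$ we have $\lambda(s)\sim\lambda(l)$, so
\[
\Big|\frac d{dt}\int\chi\Big(\frac{x-x_l}{R\lambda(l)}\Big)|u|^2dx\Big|\lesssim\frac1{R\lambda(l)^2},\qquad t(l+1)-t(l)\lesssim\lambda(l)^2 .
\]
Take $R\ge R_0$ large, independently of $l$. Then $\{|x-x_l|\le2R\lambda(l)\}$ carries more than half of the mass for all $l\le s\le l+1$. The piecewise linear function with $x(l)=x_l$ therefore has the required properties.
\end{proof}

\begin{proof}[Proof that Theorem \ref{tframe} implies Theorem \ref{tblow}]
By conservation of energy,
\[
\Big|\frac d{dt}\|u_x\|_{L^2}^2\Big|=\frac13\Big|\frac d{dt}\int|u|^6dx\Big|\lesssim\|u\|_{L^\infty}^4\|u_x\|_{L^2}^2\lesssim\|u_x\|_{L^2}^4 .
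\]
Hence \eqref{frame} holds. Since $\lambda\to0$ and $|(\log\lambda)_s|\le K$, we have $s(t)\to\infty$.

The functions $f=\lambda(t)^{1/2}u(t,\lambda(t)\cdot)$ satisfy $\|f_y\|_{L^2}=\|Q_x\|_{L^2}$ and $E(f)=\lambda^2E(u)\to0$. By the compactness lemma of Hmidi and Keraani \cite{HK}, any bounded sequence in $H^1$ with these two properties has a subsequence whose translates converge weakly to a function of mass at least $M(Q)$. Since $M(Q)>\frac12M(u)$, an argument by contradiction gives the hypothesis of Lemma \ref{lcenter} for large $s$. After shifting the origin of $s$ we obtain a frame with $|x(s)-x_0(t(s))|\lesssim\lambda(s)$. Statement $(1)$ says exactly that every $\mathcal Z_R$ has density zero.

Assume $(1)$, and let $v(s_l)\rightharpoonup Q_*$ with $s_l\in\mathcal G$, $s_l\to\infty$. A fixed interval carries half of the mass of $v(s_l)$, so $Q_*\neq0$. Thus $Q_*\in\mathcal Q$, with parameters $\xi$ and $\mu$, say. The remainder $r_l=v(s_l)-Q_*$ satisfies $M(r_l)\to M(u)-M(Q)<M(Q)$. By the Brezis--Lieb lemma and \eqref{GN}, for some $c>0$,
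\[
o(1)=E(v(s_l))=E(Q_*)+E(r_l)+o(1)\ge\tfrac12\xi^2M(Q)+c\|\partial_yr_l\|_{L^2}^2+o(1).
\]
Therefore $\xi=0$ and $r_l\to0$ in $\dot H^1$, and hence in $L^\infty$. The normalization of $\lambda$ forces $\mu=1$. This proves $(2)$.

Assume $(2)$. Since $Q$ has more than half of the mass of $u$, we have $|x_1-x_0|\lesssim\lambda$ at the times in $(2)$. So for each $R$ there is $c_R>0$ such that $|v(s,\cdot)|\ge c_R$ on $[-R,R]$ for $s$ in a set of density one. By uniform continuity, a zero of $v$ at $(s,y)$ with $|y|\le R$ excludes from this set an interval of fixed length around $s$. Hence $\mathcal Z_R$ has density zero.
\end{proof}

\section{Virial identities in the mass coordinate}
Let $\kappa=2/\sqrt3$. For $f\in H^1(\R)$, $f\ne0$, set
\[
n=\kappa|f|^2,\qquad j=2\kappa\im(\bar ff_x),\qquad m(x)=\int_{-\infty}^xn,\qquad q(x)=\int_{-\infty}^xj,\qquad2L=\kappa M(f).
\]
The masses $M(Q)$ and $2M(Q)$ correspond to $L=\frac\pi2$ and $L=\pi$. On an interval where $m$ is constant, $n$ and $q$ are constant as well. We may therefore define $\rho$ and $p$ on $(0,2L)$ by
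\[
\rho(m(x))=n(x),\qquad p(m(x))=q(x).
\]
Primes denote derivatives in $m$.

The map $m$ is injective on $\{f\ne0\}$ and carries $n\,dx$ to Lebesgue measure. Also $n+iq=\int_{-\infty}^x(2f_x/f)\,n\,dx$, and $f_x=0$ almost everywhere on $\{f=0\}$. It follows that $\rho,p\in H^1(0,2L)$, that $\rho>0$ almost everywhere, and that
\begin{equation}\label{deriv}
(\rho'+ip')(m(x))=\frac{2f_x(x)}{f(x)},\qquad\int_0^{2L}(\rho'^2+p'^2)\,dm=4\kappa\|f_x\|_{L^2}^2 .
\end{equation}
Moreover $\rho(0)=\rho(2L)=p(0)=0$, and $p(2L)=0$ when $f$ has zero momentum. By \eqref{deriv}, $\rho$ and $p$ are uniformly H\"older continuous when $f$ ranges over a bounded set of $H^1$. For fixed $L$, the map $f\mapsto(\rho,p)$ is consequently continuous from $H^1$ to $C([0,2L])^2$.

For $\phi\in C_c^\infty(0,2L)$ the function $\phi(m(x))$ has compact support. Define
\[
X_\phi=\int\phi(m)\,dx,\qquad V_\phi=\int\phi(m)\,q\,dx,\qquad P_\phi=\int\phi\,p\,dm,\qquad\Theta_\phi=\int\phi(m)\im\frac{f_x}f\,dx .
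\]
The last quantity is defined when $\rho>0$ on $\supp\phi$.

\begin{lemma}\label{lid}
Along any nonzero solution to \eqref{nls},
\begin{align}
\frac d{dt}X_\phi&=-\int\phi'p'\,dm,\label{idX}\\
\frac d{dt}V_\phi&=\int\Big[\frac12\phi''(\rho^2+p^2)-\phi(\rho'^2+p'^2-\rho^2)\Big]dm,\label{idV}\\
\frac d{dt}P_\phi&=\int\Big[\frac13\phi''\rho^3-2\phi\rho\rho'^2+\phi\rho^3\Big]dm.\label{idP}
\end{align}
On a time interval where $\rho>0$ on $\supp\phi$,
\begin{equation}\label{idT}
\frac d{dt}\Theta_\phi=-\frac14\int\Big[\phi'''\rho^2+\phi'(p'^2-\rho'^2+3\rho^2)\Big]dm .
\end{equation}
\end{lemma}

\begin{proof}
By persistence of regularity and continuous dependence in $H^1$, it suffices to treat $H^2$ solutions. Since $|u|^4=\frac34n^2$, the local conservation laws for mass and momentum give
\[
m_t=-j,\qquad q_t=n_{xx}+n^3-4\kappa|u_x|^2 .
\]
We change variables using $dm=n\,dx$, $n_x=\rho\rho'$, $j=\rho p'$ and $4\kappa|u_x|^2=\rho(\rho'^2+p'^2)$. Then \eqref{idX} is immediate. Next,
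\[
\frac d{dt}V_\phi=\int[-\phi'(m)jq+\phi(m)q_t]\,dx=-\int\big[\phi'(pp'+\rho\rho')+\phi(\rho'^2+p'^2-\rho^2)\big]dm,
\]
which is \eqref{idV}. For \eqref{idP}, write $P_\phi=\int\phi(m)nq\,dx$, and note that $(\phi(m)n)_t=-(\phi(m)j)_x$ and $4\kappa n|u_x|^2=n_x^2+j^2$. Thus
\[
\frac d{dt}P_\phi=\int\phi(m)(nn_{xx}-n_x^2+n^4)\,dx=\int\big[-\phi'\rho^2\rho'-2\phi\rho\rho'^2+\phi\rho^3\big]dm .
\]
Finally, a local branch $\theta$ of $\arg u$ satisfies
\[
\theta_x=\frac{p'}2,\qquad\theta_t=\Big(\frac{n_x}{2n}\Big)_x+\frac14(\rho'^2-p'^2+3\rho^2),
\]
and $\frac d{dt}\Theta_\phi=-\int\phi'(m)(j\theta_x+n\theta_t)\,dx$. Integration by parts gives
\[
\int\phi'(m)\,n\Big(\frac{n_x}{2n}\Big)_xdx=\int\Big[\frac14\phi'''\rho^2-\frac12\phi'\rho'^2\Big]dm,
\]
and \eqref{idT} follows.
\end{proof}

A limit of solutions without zeros may have zeros, but an integrated form of \eqref{idT} survives. Call a solution $U$ on an open interval $I$ \emph{unwound} if there are solutions $U_l$ with the following properties. For each compact $J\subset I$ and each $R$, and for $l$ large, the $U_l$ are defined on $J$, are bounded in $L^\infty(J;H^1)$, and have no zeros in $J\times[-R,R]$; and they converge uniformly to $U$ on $J\times[-R,R]$. Galilean transformations preserve this property.

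\begin{lemma}\label{lunwound}
Let $U\neq0$ be unwound and let $t_1<t_2$. If $\rho(t_1,\cdot)$ and $\rho(t_2,\cdot)$ are positive on $\supp\phi$, then $\Theta_\phi(U(t_2))-\Theta_\phi(U(t_1))$ is the integral over $[t_1,t_2]$ of the right hand side of \eqref{idT}.
\end{lemma}

\begin{proof}
Let $J=[t_1,t_2]$. The functions $|U_l|^4U_l$ are bounded in $L^\infty(J;H^1)$. By Duhamel's formula and the local smoothing estimate \cite{CS}, $U_l$ is bounded in $L^2(J;H^{3/2}_{loc})$. Interpolating with the locally uniform convergence,
\begin{equation}\label{strong}
\partial_xU_l\to\partial_xU\qquad\text{in }L^2(J;L^2_{loc}).
\end{equation}
Let $m_l(t,x)$ be the mass function of $U_l$, shifted by a constant so that $m_l(t_1,0)=m(t_1,0)$. We have $\partial_xm_l\to n$ locally uniformly and $\partial_tm_l\to-j$ in $L^2(J;L^2_{loc})$, so $m_l\to m$ locally uniformly. Since $m_l$ is monotone in $x$, for large $l$ the functions $\phi(m_l)$ are supported in a fixed rectangle $J\times[-R,R]$, where $U_l$ has no zeros. Applying \eqref{idT} to $U_l$ and a translate of $\phi$,
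\[
\Big[\int\phi(m_l)\im\frac{\partial_xU_l}{U_l}dx\Big]_{t_1}^{t_2}
=-\frac14\int_J\int\Big[\phi'''(m_l)n_l^3+\phi'(m_l)\Big(3n_l^3-4\kappa\re\frac{\bar U_l(\partial_xU_l)^2}{U_l}\Big)\Big]dx\,dt .
\]
At the times $t_1$ and $t_2$, $|U_l|$ is bounded below on the support of $\phi(m_l)$ and $\partial_xU_l$ converges weakly. So the left hand side converges. On the right hand side only the last term needs attention. On $\{U\ne0\}$ it converges by \eqref{strong} and dominated convergence. On $\{U=0\}$ it tends to zero by \eqref{strong}, because $U_x=0$ almost everywhere on that set.
\end{proof}

\section{Long time averages}
From now until the end of Section 7, assume the hypotheses of Theorem \ref{tframe}. Let $\omega_0=(v,\lambda_s/\lambda,x_s/\lambda)$, extended to $s<0$ by $(v(0),0,0)$, and let $S_\sigma$ denote translation in $s$. Let $\Omega$ be the closure of $\{S_\sigma\omega_0:\sigma\in\R\}$, using locally uniform convergence in the first component and weak-$*$ convergence in $L^\infty(\R)$ in the other two. By the Arzel\`a--Ascoli theorem, $\Omega$ is a compact metrizable space, and $S_\sigma$ is a continuous flow on it. Write its points as $\omega=(v_\omega,\alpha,\beta)$.

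For an integer $R\ge1$, let $\mathcal G_R$ be the set of $s\ge R$ such that $v$ has no zeros in $[s-R,s+R]\times[-R,R]$. This set has density one. Put
\[
F_R=\overline{\{S_s\omega_0:s\in\mathcal G_R\}},\qquad F=\bigcap_RF_R .
\]
The set $F$ is compact and invariant. For $\omega\in F$ define
\[
\lambda_\omega(s)=\exp\int_0^s\alpha,\qquad x_\omega(s)=\int_0^s\beta\lambda_\omega,\qquad t_\omega(s)=\int_0^s\lambda_\omega^2,
\]
and define $U_\omega$ by $v_\omega(s,y)=\lambda_\omega^{1/2}U_\omega(t_\omega,\lambda_\omega y+x_\omega)$. We can write $\omega=\lim S_{s_l}\omega_0$ with $s_l\in\mathcal G_l$. Then $U_\omega$ is the locally uniform limit of the solutions
\[
\lambda(s_l)^{1/2}u\big(t(s_l)+\lambda(s_l)^2t,\ x(s_l)+\lambda(s_l)x\big).
\]
So $U_\omega$ lies in $L^\infty_{loc}H^1$ and satisfies the equation, and by Duhamel's formula it is continuous in $H^1$. Thus $U_\omega$ is an unwound solution, and $M(U_\omega)\le M_0$.

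Fix an ergodic invariant probability measure $\PP$ on $F$, with expectation $\E$. The mass of $U_\omega$ is invariant under the flow, so it is almost surely constant. \emph{Through Section 6 we assume that this constant is not zero.} Then $0<L<\pi$.

Let $f_\omega=e^{-i\xi y}v_\omega(0,y)$, where $\xi=\xi(\omega)$ is chosen so that $f_\omega$ has zero momentum. This does not increase the $H^1$ norm. Regard $\rho$, $p$, $X_\phi$, $V_\phi$ and $\Theta_\phi$ as functions of $\omega$ through $f_\omega$. Then $\rho$ and $p$ are bounded random variables with values in $H_0^1(0,2L)$.

Up to phase, translation and scaling, $f_{S_s\omega}$ is the value at time $t_\omega(s)$ of the zero momentum Galilean transform of $U_\omega$. Under $f\mapsto\lambda^{1/2}f(\lambda\cdot)$, the functions $\rho$ and $p$ are multiplied by $\lambda$, $X_\phi$ is divided by $\lambda$, and $V_\phi$ and $\Theta_\phi$ are unchanged. Since $dt=\lambda^2ds$, the identity \eqref{idV} and Lemma \ref{lunwound} hold along the flow $S_s$ with $s$ in place of $t$.

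\begin{lemma}\label{lerg}
Let $g$ be bounded and measurable. Let $H$ be measurable and finite on a set $D$ with $\PP(D)>0$. Suppose that
\[
H(S_\sigma\omega)-H(\omega)\le\int_0^\sigma g(S_s\omega)\,ds
\]
whenever $\sigma>0$ and $\omega,S_\sigma\omega\in D$. Then $\E g\ge0$. If equality always holds, then $\E g=0$.
\end{lemma}

\begin{proof}
Shrink $D$ so that $H$ is bounded on it. Almost every $\omega\in D$ returns to $D$ at arbitrarily large times $\sigma$. Divide by $\sigma$ and apply Birkhoff's theorem.
\end{proof}

Define functions on $(0,2L)$ by
\[
A=\E\rho^2,\qquad B=\E p^2,\qquad N=A+B,\qquad a=\E\rho'^2,\qquad b=\E p'^2 .
\]
Then $A,B\in H_0^1$, $a,b\in L^1$, and $A>0$ almost everywhere. Lemma \ref{lerg} and \eqref{idV} give, in the sense of distributions,
\begin{equation}\label{I}
N''=2(a+b-A).
\end{equation}
In particular $N\in C^1([0,2L])$. Since $N(m)\le m\int_0^m(a+b)=o(m)$, we have $N'(0)=0$, and likewise $N'(2L)=0$. Integrating \eqref{I} and using Poincar\'e's inequality, $\int A\ge\int a\ge(\frac\pi{2L})^2\int A$. Therefore
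\begin{equation}\label{Lrange}
\frac\pi2\le L<\pi .
\end{equation}

\section{The mean rotation of the phase}
In this section we derive a second equation from \eqref{idT}, and identify its constant of integration with the slope of $\sqrt N$ at the endpoints.

\begin{lemma}\label{lN}
The function $N$ is positive on $(0,2L)$. There is $k\ge0$ such that, as $m\searrow0$,
\begin{equation}\label{edge}
N(m)=k^2m^2+o(m^2),\qquad N'(m)=2k^2m+o(m).
\end{equation}
\end{lemma}

\begin{proof}
Let $y_\delta=\sqrt{N+\delta}$. By Cauchy--Schwarz, $N'^2\le4N(a+b)$, so \eqref{I} gives
\begin{equation}\label{convex}
y_\delta''=\frac{N''}{2y_\delta}-\frac{N'^2}{4y_\delta^3}\ge-\frac A{y_\delta}\ge-y_\delta .
\end{equation}
Suppose $N(m_1)=0$ with $0<m_1\le L$. Multiply \eqref{convex} by $\sin(\pi m/m_1)$, integrate over $(0,m_1)$, and let $\delta\to0$. The result is
\[
\Big(1-\frac{\pi^2}{m_1^2}\Big)\int_0^{m_1}\sqrt N\,\sin\frac{\pi m}{m_1}\,dm\ge0 .
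\]
This is impossible, since $m_1<\pi$ and $N>0$ almost everywhere. The case $L\le m_1<2L$ is symmetric.

Now $y=\sqrt N$ satisfies \eqref{convex} on $(0,2L)$, so $y'+\int_0^my$ is nondecreasing. Hence $k=\lim_{m\searrow0}y'(m)$ exists in $[-\infty,\infty)$. Since $y\ge0=y(0)$, we have $k\ge0$, and \eqref{edge} follows.
\end{proof}

A zero which stayed at one value of $m$ for all time could allow the phases on its two sides to turn at different rates. The next lemma excludes such a zero.

\begin{lemma}\label{lA}
The function $A$ is positive on $(0,2L)$.
\end{lemma}

\begin{proof}
Suppose $A(m_1)=0$. By invariance and continuity, for almost every $\omega$ the zero momentum transform of $U_\omega$ satisfies $\rho(t,m_1)=0$ for all $t$. We claim that $p(t,m_1)$ is then nonincreasing in $t$.

Fix $t_1<t_2$ and set
\[
w(m)=\int_{t_1}^{t_2}\rho(t,m)^3dt,\qquad d(m)=p(t_2,m)-p(t_1,m).
\]
By \eqref{idP} and Cauchy--Schwarz,
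\begin{equation}\label{weq}
w''=3(d-w)+6\int_{t_1}^{t_2}\rho\rho'^2dt,\qquad w'^2\le9w\int_{t_1}^{t_2}\rho\rho'^2dt .
\end{equation}
Thus $w$ is $C^1$ and nonnegative, and $w(m_1)=w'(m_1)=0$. If $d(m_1)>0$, then $d-w\ge c>0$ near $m_1$, so $w\ge\frac{3c}2(m-m_1)^2$ there. On the other hand, \eqref{weq} gives $w''\ge\frac23w'^2/w$ just to the right of $m_1$, which says that $w^{1/3}$ is convex there. Since $w^{1/3}$ vanishes at $m_1$, this implies $w\lesssim(m-m_1)^3$. The two bounds are incompatible, and the claim follows.

Let $\phi\ge0$, so that $X_\phi\ge0$. By the claim and \eqref{idX},
\[
\Big[p(t,m_1)X_\phi\Big]_{t_1}^{t_2}\le-\int_{t_1}^{t_2}p(t,m_1)\int\phi'p'\,dm\,dt .
\]
The quantity $p(m_1)X_\phi$ is scale invariant and the integrand is quadratic in $p$, so the same inequality holds in the variable $s$. Lemma \ref{lerg} yields
\[
\E\Big[p(m_1)\int\phi'p'\,dm\Big]\le0 .
\]
Let $\phi$ converge in $H_0^1$ to the nonnegative function which solves $-\phi''=\delta_{m_1}$. We obtain $B(m_1)\le0$. Then $N(m_1)=0$, contradicting Lemma \ref{lN}.
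\end{proof}

\begin{proposition}\label{pphase}
With $k$ as in \eqref{edge},
\begin{equation}\label{II}
A''-a+b+3A=k^2\qquad\text{on }(0,2L).
\end{equation}
The function $N(2L-m)$ satisfies \eqref{edge} with the same $k$.
\end{proposition}

\begin{proof}
Let $m_1\in(0,2L)$. By Lemma \ref{lA}, the set $D=\{\rho(m_1)>c\}$ has positive measure for some $c>0$. By uniform H\"older continuity, there is an interval around $m_1$ on which $\rho>0$ for all $\omega\in D$. For $\phi$ supported in this interval, Lemmas \ref{lunwound} and \ref{lerg} give
\[
\int[\phi'''A+\phi'(b-a+3A)]\,dm=0 .
\]
So $A''-a+b+3A$ is locally constant, and hence equal to a constant $c_0$ on $(0,2L)$. In particular $A\in C^1([0,2L])$, and $A'(0)=0$ because $0\le A\le N$.

It remains to show that $c_0=k^2$. Set
\[
e_1=\E\Big(\rho'-\frac\rho m\Big)^2=a-\Big(\frac Am\Big)',\qquad e_2=\E\Big(p'-\frac pm\Big)^2=b-\Big(\frac Bm\Big)' .
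\]
By \eqref{I} and \eqref{edge},
\[
\int_0^m(e_1+e_2)=\frac{N'(m)}2+\int_0^mA-\frac{N(m)}m=o(m).
\]
Since $e_1,e_2\ge0$, it follows that $\int_0^ma=A/m+o(m)$ and $\int_0^mb=B/m+o(m)$. Integrating the equation for $A''$ once therefore gives
\begin{equation}\label{once}
\frac Nm+\Big(A'-\frac{2A}m\Big)=c_0m+o(m).
\end{equation}
Now $|A'-2A/m|=2|\E\rho(\rho'-\rho/m)|\le2\sqrt{Ae_1}$, and the integral of this function over $(0,m)$ is $O(m^{3/2})\,o(m^{1/2})=o(m^2)$. Integrating \eqref{once} and using \eqref{edge}, we find $k^2m^2/2=c_0m^2/2+o(m^2)$. Hence $c_0=k^2$.

The same argument applies at the endpoint $2L$, with the same constant $c_0$. This proves the last statement.
\end{proof}

\section{A weighted Morawetz identity}
Let $\Lambda=L-\sin L\cos L$, and for $0<m\le L$ define
\[
\psi(m)=(\Lambda-m)\cot m+\cos^2L .
\]
Direct computation gives
\begin{equation}\label{psi}
\psi'(m)=-\frac2{\sin^2m}\int_m^L\sin^2\tau\,d\tau,\qquad\psi(L)=\psi'(L)=0,\qquad\psi''+2\psi'\cot m=2 .
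\end{equation}
Thus $\psi>0$ and $\psi'<0$ on $(0,L)$. As $m\searrow0$, $m\psi\to\Lambda$ and $m^2\psi'\to-\Lambda$.

\begin{lemma}\label{lweight}
If $\frac\pi2\le L<\pi$, then $2+\psi+m\psi'\ge\frac1{20}$ on $(0,L]$.
\end{lemma}

\begin{proof}
Let $G(\delta)=\delta+\sin\delta\cos\delta$, which increases from $0$ to $\frac\pi2$ on $[0,\frac\pi2]$. Since
\[
\frac d{d\delta}\frac{G(\delta)}{\sin\delta}=\frac{\cos\delta\,(\sin\delta\cos\delta-\delta)}{\sin^2\delta}\le0,
\]
the ratio $G(\delta)/\sin\delta$ decreases on this interval. In particular $G(\delta)\le2\sin\delta$.

Put $\delta=L-\frac\pi2$, $z=\sin m$, $I=m-\sin m\cos m$ and $h=I/z^2$. Then $\Lambda=\frac\pi2+G(\delta)$ and $h(m-I)=m\cot m-\cos^2m$. Hence
\begin{equation}\label{Dformula}
\begin{aligned}
2+\psi+m\psi'&=2+\cos^2L-m\cot m-(\Lambda-m)h\\
&=1+z^2+\sin^2\delta-h(\pi-I)+h\Big(\frac\pi2-G(\delta)\Big).
\end{aligned}
\end{equation}
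We need two bounds on $h$. First, $I=2\int_0^m\sin^2\tau\,d\tau\ge2\int_0^m\sin^2\tau\cos\tau\,d\tau=\frac23z^3$, so $h\ge\frac23z$. Second,
\begin{equation}\label{Ibound}
I(\pi-I)\le\frac{\pi^2}4z^3,\qquad\text{that is,}\qquad h(\pi-I)\le\frac{\pi^2}4z .
\end{equation}
Both sides of the first inequality in \eqref{Ibound} are unchanged by $m\mapsto\pi-m$, so assume $m\le\frac\pi2$. Then $\pi-2I=2G(\frac\pi2-m)$, and
\[
\frac{d\,[I(\pi-I)]}{d(z^3)}=\frac43\,\frac{G(\frac\pi2-m)}{\sin(\frac\pi2-m)}
\]
increases with $m$. So $I(\pi-I)$ is a convex function of $z^3\in[0,1]$, with endpoint values $0$ and $\frac{\pi^2}4$. This proves \eqref{Ibound}.

By the first bound and $G(\delta)\le\min(\frac\pi2,2\sin\delta)$,
\[
\sin^2\delta+h\Big(\frac\pi2-G(\delta)\Big)\ge\sin^2\delta+\frac\pi3z-\frac43z\sin\delta\ge\frac\pi3z-\frac49z^2 .
\]
Since $0<\frac{\pi^2}4-\frac\pi3<1.43$, the expression \eqref{Dformula} is at least
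\[
1-1.43\,z+\frac59z^2\ge1-\frac9{20}(1.43)^2>\frac1{20}.\qedhere
\]
\end{proof}

\begin{proposition}\label{psos}
We have $L=\frac\pi2$, and almost surely $p=0$ and $\rho=c\sin m$ for some $c=c(\omega)>0$.
\end{proposition}

\begin{proof}
Enlarge the probability space by replacing $(\rho,p)(m)$ with $(\rho,p)(2L-m)$ with probability $\frac12$. The relations \eqref{I}, \eqref{edge} and \eqref{II} remain true, and now $A'(L)=N'(L)=0$.

Add $(\psi+\frac12)(2a+2b-2A-N'')=0$ to \eqref{II} and integrate over $(\epsilon,L)$. After one integration by parts,
\begin{equation}\label{main1}
\begin{aligned}
k^2(L-\epsilon)={}&\Big(\psi(\epsilon)+\frac12\Big)N'(\epsilon)-A'(\epsilon)
+\E\int_\epsilon^L\big[2\psi\rho'^2+2\psi'\rho\rho'+(2-2\psi)\rho^2\big]dm\\
&+\E\int_\epsilon^L\big[(2+2\psi)p'^2+2\psi'pp'\big]dm .
\end{aligned}
\end{equation}
By the differential equation in \eqref{psi}, the first integrand equals
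\[
2\psi(\rho'-\rho\cot m)^2+\big((2\psi\cot m+\psi')\rho^2\big)' .
\]
The second integrand equals
\[
(2+\psi+m\psi')p'^2+(\psi-m\psi')\Big(p'-\frac pm\Big)^2+\Big(\frac{\psi p^2}m\Big)' .
\]
The exact derivatives contribute nothing at $m=L$, because $\psi(L)=\psi'(L)=0$. At $m=\epsilon$ they contribute
\[
-(2\psi(\epsilon)\cot\epsilon+\psi'(\epsilon))A(\epsilon)-\frac{\psi(\epsilon)}\epsilon B(\epsilon)=-\Lambda\frac{N(\epsilon)}{\epsilon^2}+o(1)\longrightarrow-\Lambda k^2 .
\]
Also $(\psi(\epsilon)+\frac12)N'(\epsilon)-A'(\epsilon)\to2\Lambda k^2$ by \eqref{edge}. Let $\epsilon\to0$ in \eqref{main1}. Since $L-\Lambda=\sin L\cos L$, we obtain
\begin{equation}\label{sos}
\E\int_0^L\Big[2\psi(\rho'-\rho\cot m)^2+(\psi-m\psi')\Big(p'-\frac pm\Big)^2+(2+\psi+m\psi')p'^2\Big]dm=k^2\sin L\cos L .
\end{equation}

The three weights on the left are positive on $(0,L)$, by \eqref{psi} and Lemma \ref{lweight}. The right hand side is not positive, by \eqref{Lrange}. So both sides vanish. Almost surely, $p=0$ and $\rho=c\sin m$ on $(0,L)$, and $c>0$ because $\rho>0$ almost everywhere. Then $k^2=\E c^2>0$, which forces $L=\frac\pi2$. Undoing the reflection, the same description holds on $(\frac\pi2,\pi)$, and the constants on the two halves agree by continuity.
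\end{proof}

\begin{remark}
The bound $2M(Q)$ is the limit of this argument. When $L=\pi$, the pair $\rho=k|\sin m|$, $p=0$ satisfies \eqref{I}, \eqref{edge} and \eqref{II}. It describes two solitons at infinite distance.
\end{remark}

\section{Proof of Theorem \ref{tframe}}
Let $\PP$ be an ergodic invariant measure on $F$. If the mass is almost surely zero, then $v_\omega(0)=0$ almost surely. Otherwise Proposition \ref{psos} applies, and the mass function of $f_\omega$ solves $m_y=c\sin m$. Hence for some $y_0$,
\[
|f_\omega(y)|^2=\frac c\kappa\operatorname{sech}(c(y-y_0))=\mu Q(\mu(y-y_0))^2,\qquad\mu=\frac c2 .
\]
Since $p=0$, the phase of $f_\omega$ is constant. Therefore
\begin{equation}\label{as}
v_\omega(0)\in\mathcal Q\cup\{0\}\qquad\text{almost surely.}
\end{equation}
By the ergodic decomposition, \eqref{as} holds for every invariant probability measure on $F$.

Let $\mathcal Q_0$ be the set of $f\in\mathcal Q\cup\{0\}$ with $\|f\|_{H^1}\le\sup_s\|v(s)\|_{H^1}$. The parameters $\mu$ and $\xi$ are bounded on $\mathcal Q_0$, so this set is closed under locally uniform convergence. The function
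\[
g(\omega)=\inf_{f\in\mathcal Q_0}\ \sup_ye^{-|y|}\,|v_\omega(0,y)-f(y)|
\]
is continuous and nonnegative on $\Omega$. Any weak limit, as $\sigma\to\infty$, of the measures $\frac1\sigma\int_0^\sigma\delta_{S_s\omega_0}ds$ is invariant. It gives full measure to each closed set $F_R$, because $\mathcal G_R$ has density one, so it is carried by $F$. By \eqref{as}, the integral of $g$ against it is zero. Therefore
\[
\lim_{\sigma\to\infty}\frac1\sigma\int_0^\sigma g(S_s\omega_0)\,ds=0 .
\]
By the Koopman--von Neumann lemma, $g(S_s\omega_0)\to0$ as $s\to\infty$ in a set $\mathcal G$ of density one. Every weak limit of $v(s)$ along $\mathcal G$ then lies in $\mathcal Q_0$. This proves Theorem \ref{tframe}, and with it Theorem \ref{tblow}. \qed

\section{A Liouville result}
\begin{proof}[Proof of Theorem \ref{tliou}]
Suppose that for every $R$ the set of $\sigma$ described in the theorem has density zero. We show that $u$ is a soliton.

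Take $t(s)=s$ and $\lambda=1$. By \eqref{tight}, Lemma \ref{lcenter} applies, and every median of $u(t)$ is within a bounded distance of $x_0(t)$. We obtain a frame with $x(s)-x_0(s)$ bounded. Each $\mathcal Z_R$ has density zero, so Theorem \ref{tframe} applies with $M_0=M(u)$. It provides a sequence $s_l\to\infty$ such that $v(s_l)\rightharpoonup Q_*\in\mathcal Q\cup\{0\}$ in $H^1$. By \eqref{tight} the convergence is strong in $L^2$. Since $M(u)>0$, it follows that
\[
M(u)=M(Q).
\]
By \eqref{tight} and H\"older's inequality, $\|u(t)\|_{L^6}$ is bounded below, so $\|u\|_{L^6([0,\infty)\times\R)}=\infty$. Theorem \ref{tD} now shows that $u$ is a soliton.
\end{proof}

\end{document}
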